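\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\s}{\sigma}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title[Well posedness of stochastic anisotropic Navier-Stokes]
{A short proof of well posedness for stochastic damped 3D Navier-Stokes equations with anisotropic viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

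\begin{abstract}
We consider the Navier-Stokes equations on $\RR^3$ with horizontal viscosity, a Brinkman-Forchheimer term and a multiplicative noise which may depend on the horizontal gradient. A short proof of the global well posedness theorem of Bessaih and Millet is given, under a weaker growth restriction on the noise. Existence and uniqueness both follow from one inequality, which compares the Fourier truncated equation with an It\^o process. An example shows that the restriction on the Lipschitz constant of the noise, originally stated for uniqueness only, is needed for existence as well.
\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$ and the pressure $\pi$ of a damped, randomly forced incompressible fluid with no vertical viscosity are governed on $[0,T]\times\RR^3$ by
\begin{equation}\label{NS}
\begin{aligned}
&du+\big[-\nu\Delta_h u+u\cdot\nabla u+a|u|^{2\alpha}u+\nabla\pi\big]\,dt=\s(t,u)\,dW,\\
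&\nabla\cdot u=0,\qquad u(0)=u_0 .
\end{aligned}
\end{equation}
Here $\Delta_h=\partial_1^2+\partial_2^2$, $\nu>0$, $a>0$, $\alpha>1$, and $W$ is a Hilbert space valued Wiener process. For $\s=0$, H.~Bessaih, S.~Trabelsi and H.~Zorgati \cite{BTZ} proved global well posedness when $u_0$ and $\partial_3u_0$ are square integrable. The stochastic counterpart of this result is the main theorem of H.~Bessaih and A.~Millet \cite[Theorem 3.2]{BM}.

The proof in \cite{BM}, which is the only one we know of, follows the local monotonicity method of J.L.~Menaldi and S.S.~Sritharan \cite{MS}. Weak limits of Galerkin approximations are identified by a Minty argument, which requires an It\^o formula for the limit. Time continuity and uniqueness are then proved separately. Minty's argument is also the basis of the general theory of W.~Liu and M.~R\"ockner \cite{LR}, of the alternative treatment of monotone equations in \cite{MSS}, and of the study of the isotropic version of \eqref{NS} by K.~Kinra and M.T.~Mohan \cite{KM}. A two dimensional anisotropic model is solved in \cite{LZZ} by tightness and the Yamada-Watanabe theorem.

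In this paper we prove the theorem of Bessaih and Millet more directly. Let $P_n$ be the Fourier cut-off to the cube $[-n,n]^3$ and let $u_n$ solve the truncated equation. We estimate $u_n-P_nv$, where $v$ is an It\^o process starting from $u_0$; see \eqref{comparison}. When $v$ is a weak limit of $(u_n)$, the estimate turns weak convergence into strong convergence, and existence follows. When $v$ is a solution, it shows that $u_n\to v$, and uniqueness follows. Thus no Minty argument, tightness or separate uniqueness estimate is needed. It\^o's formula is only applied to processes with bounded frequencies, for which it is elementary. Furthermore, the damping puts $u\otimes u$ in $L^2$, so that all weak limits are taken at once in one reflexive space.

Comparing the approximations with the projections of their weak limit is an idea of H.~Breckner \cite{Br}, who used it for equations of two dimensional Navier-Stokes type; this is the closest earlier argument. The exponential weight is that of \cite{Sch,MS}. Cut-offs to cubes were used for the Brinkman-Forchheimer term on the torus by K.~Hajduk and J.~Robinson \cite{HR}. Here they replace the Galerkin basis of \cite{BM}, which is required to consist of eigenfunctions of $\partial_3^2$ and is therefore not available in $L^2(\RR^3)$. The two deterministic estimates that we use come from \cite{BTZ,BM} and are reproved below.

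Our statement differs from that of \cite{BM} in two respects, which concern the constants in condition {\bf (C)} below. First, the assumption $\tilde K_2<2\nu/21$ is relaxed to $\tilde K_2<2\nu/3$. Second, we assume $L_2<2\nu$ throughout. In \cite{BM} this inequality is stated only for uniqueness, but it is also used in Step 3 of the existence proof. It cannot be dropped: we show that existence may fail for every $L_2>2\nu$. The value $L_2=2\nu$ is covered neither by the proof in \cite{BM} nor by ours. We do not revisit the large deviations result of \cite{BM}.

Section \ref{s2} contains the setting and the deterministic estimates. The a priori bound is proved in section \ref{s31} and the theorem in section \ref{s32}. The counterexample in section \ref{s33} is independent of this proof.

\section{The functional setting}\label{s2}

\subsection{Some notations}
Set $p=2\alpha+2>4$, $p'=p/(p-1)$ and $\nabla_h=(\partial_1,\partial_2)$. Let $H$ be the space of divergence free fields in $L^2(\RR^3;\RR^3)$, with scalar product $(\cdot,\cdot)$ and norm $|\cdot|_{L^2}$. The Hilbert spaces $\tilde H^{1,0}$, $\tilde H^{0,1}$, $\tilde H^{1,1}\subset H$ are defined by the norms
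\begin{gather*}
\|u\|_{1,0}^2=|u|_{L^2}^2+|\nabla_hu|_{L^2}^2,\qquad \|u\|_{0,1}^2=|u|_{L^2}^2+|\partial_3u|_{L^2}^2,\\
\|u\|_{1,1}^2=\|u\|_{0,1}^2+\|\nabla_hu\|_{0,1}^2 .
\end{gather*}
We write $\|\cdot\|_q$ for the norm of $L^q(\RR^3)$, and $L^q_v(L^r_h)$ for $L^q(\RR_{x_3};L^r(\RR^2))$. Set $V=\tilde H^{1,1}\cap L^p$; then $H^2\cap H\subset V\subset H^1$.

Drift terms will be represented by pairs $f=(A,b)$ in
$Z=L^2(\RR^3;\RR^{3\times3})\times L^{p'}(\RR^3;\RR^3)$, which act on $\phi\in V$ by
\[
\langle f,\phi\rangle=\int_{\RR^3}\Big(\sum_{k,l}A_{kl}\,\partial_k\phi_l+b\cdot\phi\Big)dx .
\]

Let $P_n$ be the Fourier multiplier with symbol $1_{[-n,n]^3}$, and set $\cH_n=P_nH$. In each of the above Hilbert spaces, $P_n$ is an orthogonal projection and converges strongly to the identity. We use two classical facts.
\begin{itemize}
\item M.~Riesz's theorem: the operators $P_n$ are uniformly bounded on $L^p(\RR^3)$ and $\|P_n\phi-\phi\|_p\to0$ for every $\phi\in L^p$ (see \cite[Chapter 3]{Du}). Hence $P_n\phi\to\phi$ in $V$ for $\phi\in V$.
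\item Bernstein's inequality: $\|\phi\|_{W^{k,q}}\le C(n,k)|\phi|_{L^2}$ for $\phi\in\cH_n$, $k\ge 0$ and $2\le q\le\infty$.
\end{itemize}
By the second fact, the formula $(P_nf,\phi)=\langle f,P_n\phi\rangle$, $\phi\in H$, defines a bounded operator $P_n:Z\to\cH_n$. Clearly $P_nP_mf=P_nf$ for $m\ge n$.

\subsection{Some properties of the non linear terms}
The drift of \eqref{NS} is $F(u)=(A(u),b(u))$, where
\[
A_{kl}(u)=u_ku_l-\nu\,1_{\{k\le2\}}\partial_ku_l,\qquad b(u)=-a|u|^{2\alpha}u .
\]
Since $|u|^4\le|u|^2+|u|^p$ pointwise, $F$ maps $V$ into $Z$ and
\begin{equation}\label{Fbound}
|A(u)|_{L^2}^2+\|b(u)\|_{p'}^{p'}\le C\big(\|u\|_{1,0}^2+\|u\|_p^p\big).
\end{equation}
Recall that $\int(u\cdot\nabla w)\cdot w\,dx=0$ for $u,w\in H^1$ with $\nabla\cdot u=0$.

\begin{lemma}\label{lem1}
For every $\epsilon>0$ there is a constant $C_\epsilon$ such that for all $n$ and $u\in\cH_n$,
\[
(P_nF(u),u)_{0,1}\le-(\nu-\epsilon)\|\nabla_hu\|_{0,1}^2-a\|u\|_p^p+C_\epsilon\|u\|_{0,1}^2 .
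\]
\end{lemma}

\begin{proof}
Set $z=\partial_3u$. Since $\partial_3^2u\in\cH_n$, the left hand side is $\langle F(u),u-\partial_3^2u\rangle$. Integrating by parts, we find that it is equal to
\[
-\nu\|\nabla_hu\|_{0,1}^2-a\|u\|_p^p-a\int\partial_3(|u|^{2\alpha}u)\cdot z\,dx-\int(z\cdot\nabla u)\cdot z\,dx .
\]
We have $\partial_3(|u|^{2\alpha}u)\cdot z\ge|u|^{2\alpha}|z|^2$. Furthermore, $z_3=-\partial_1u_1-\partial_2u_2$, so that
\[
(z\cdot\nabla u)\cdot z=\sum_{k=1,2}\big(z_k\,\partial_ku\cdot z-|z|^2\partial_ku_k\big).
\]
Integration by parts in $x_k$ and Young's inequality give
\[
\Big|\int(z\cdot\nabla u)\cdot z\,dx\Big|\le C\int|u||z||\nabla_hz|\,dx
\le\epsilon|\nabla_hz|_{L^2}^2+\frac{C^2}{4\epsilon}\int|u|^2|z|^2dx .
\]
Since $\alpha>1$, we have $\frac{C^2}{4\epsilon}|u|^2\le a|u|^{2\alpha}+C_\epsilon$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem2}
There is a constant $C$ such that for $u,v\in V$ and $w=u-v$,
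\[
\langle F(u)-F(v),w\rangle\le-\nu|\nabla_hw|_{L^2}^2+C\|v\|_{1,1}|w|_{L^2}|\nabla_hw|_{L^2}.
\]
\end{lemma}

\begin{proof}
The damping gives a non positive term, because $y\mapsto|y|^{2\alpha}y$ is the gradient of a convex function. The convection gives $-\int(w\cdot\nabla v)\cdot w\,dx$. Separating horizontal and vertical derivatives, we bound this integral by
\[
\|\nabla_hv\|_{L^\infty_v(L^2_h)}\|w\|_{L^2_v(L^4_h)}^2
+\|w_3\|_{L^\infty_v(L^2_h)}\|\partial_3v\|_{L^2_v(L^4_h)}\|w\|_{L^2_v(L^4_h)} .
\]
The fundamental theorem of calculus in $x_3$ and Ladyzhenskaya's inequality in $(x_1,x_2)$ yield
\[
\|g\|_{L^\infty_v(L^2_h)}^2\le2|g|_{L^2}|\partial_3g|_{L^2},\qquad
\|g\|_{L^2_v(L^4_h)}^2\le C|g|_{L^2}|\nabla_hg|_{L^2}.
\]
As $\partial_3w_3=-\partial_1w_1-\partial_2w_2$, each factor involving $w$ is at most $C|w|_{L^2}^{1/2}|\nabla_hw|_{L^2}^{1/2}$. Each factor involving $v$ is at most $C\|v\|_{1,1}$.
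\end{proof}

\subsection{The stochastic perturbation}
Let $(\Omega,\cF,(\cF_t),\PP)$ satisfy the usual conditions, and let $W$ be an $(\cF_t)$-Wiener process in $\tilde H^{0,1}$ with trace class covariance $Q$. Set $H_0=Q^{1/2}\tilde H^{0,1}$, with its usual Hilbert norm. We denote by $\cL$ and $\widetilde\cL$ the spaces of Hilbert-Schmidt operators from $H_0$ to $H$ and to $\tilde H^{0,1}$ respectively; see \cite{DZ} for stochastic integration in this setting. The initial condition $u_0$ is $\cF_0$-measurable. If $u_0$ is only given as independent of $W$, we use the augmented filtration generated by $u_0$ and $W$. The assumption on the noise is that of \cite{BM}.

\smallskip
\noindent{\bf Condition (C).} The map $\s:[0,T]\times\tilde H^{1,1}\to\widetilde\cL$ is continuous, and for all $t\in[0,T]$ and $u,v\in\tilde H^{1,1}$,
\begin{align}
|\s(t,u)|_\cL^2&\le K_0+K_1|u|_{L^2}^2+K_2|\nabla_hu|_{L^2}^2,\label{growth}\\
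|\s(t,u)|_{\widetilde\cL}^2&\le\tilde K_0+\tilde K_1\|u\|_{0,1}^2+\tilde K_2\|\nabla_hu\|_{0,1}^2,\label{growth2}\\
|\s(t,u)-\s(t,v)|_\cL^2&\le L_1|u-v|_{L^2}^2+L_2|\nabla_h(u-v)|_{L^2}^2.\label{lip}
\end{align}
As in the examples of \cite{BM}, the dependence on $u$ need not be linear. From now on we write $\s(u)$ for $\s(t,u)$.

\smallskip
If $L_2<2\nu$, set $\delta=\nu-L_2/2$. Lemma \ref{lem2}, \eqref{lip} and Young's inequality provide $\Lambda>0$ such that for $u,v\in V$ and $w=u-v$,
\begin{equation}\label{mono}
2\langle F(u)-F(v),w\rangle+|\s(u)-\s(v)|_\cL^2
\le-\delta\|w\|_{1,0}^2+\Lambda\big(1+\|v\|_{1,1}^2\big)|w|_{L^2}^2 .
\end{equation}

Let $\Omega_T=\Omega\times[0,T]$, endowed with the predictable $\s$-field and the measure $d\PP\otimes dt$. We use the reflexive spaces
\begin{gather*}
\cV=L^2(\Omega_T;\tilde H^{1,1})\cap L^p(\Omega_T\times\RR^3),\qquad \cG=L^2(\Omega_T;\cL),\\
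\cZ=L^2(\Omega_T\times\RR^3;\RR^{3\times3})\times L^{p'}(\Omega_T\times\RR^3;\RR^3),
\end{gather*}
normed so that $\EE\int_0^T|\langle f,v\rangle|\,dt\le\|f\|_\cZ\|v\|_\cV$. By dominated convergence, $P_n$ tends strongly to the identity in $\cV$ and in $\cG$. Finally, let $\cX$ be the set of $u\in\cV$ such that
\[
\Phi(u):=\EE\Big[\esssup_{t\le T}\|u(t)\|_{0,1}^4+\Big(\int_0^T\|u\|_{1,1}^2dt\Big)^2+\int_0^T\|u\|_p^p\,dt\Big]<\infty .
\]
By \eqref{Fbound} and \eqref{growth}, a bound on $\Phi(u)$ gives a bound on $(u,F(u),\s(u))$ in $\cV\times\cZ\times\cG$.

\begin{defn}\label{defsol}
A process $u\in\cX$ is a weak solution of \eqref{NS} if its paths belong to $C([0,T];H)$ and if for every $\phi\in H^2\cap H$, almost surely for all $t\in[0,T]$,
\[
(u(t),\phi)=(u_0,\phi)+\int_0^t\langle F(u),\phi\rangle\,ds+\int_0^t(\s(u)\,dW,\phi).
\]
\end{defn}

Since $\cH_n\subset H^2$ and $P_n\phi\to\phi$ in $V$, it is equivalent to require this identity for $\phi\in\bigcup_n\cH_n$.

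\section{Existence and uniqueness of global solutions}

\subsection{Fourier truncation and a priori estimates}\label{s31}
Consider the following equation in the Hilbert space $\cH_n$:
\begin{equation}\label{un}
du_n=P_nF(u_n)\,dt+P_n\s(u_n)\,dW,\qquad u_n(0)=P_nu_0 .
\end{equation}
By Bernstein's inequality and \eqref{lip}, its coefficients are Lipschitz on the balls of $\cH_n$, uniformly in $t$. Picard iteration and localization thus give a unique continuous solution up to an explosion time.

\begin{prop}\label{apriori}
Assume condition {\bf (C)} with $\tilde K_2<2\nu/3$, and let $\EE\|u_0\|_{0,1}^4<\infty$. Then $u_n$ is defined on $[0,T]$, and $\Phi(u_n)\le C(1+\EE\|u_0\|_{0,1}^4)$, where $C$ depends neither on $n$ nor on $u_0$.
\end{prop}

\begin{proof}
Set $y=1+\|u_n\|_{0,1}^2$ and $D=\|\nabla_hu_n\|_{0,1}^2$. Choose $\epsilon>0$ such that $c:=2\nu-2\epsilon-3\tilde K_2>0$. It\^o's formula, Lemma \ref{lem1} and \eqref{growth2} yield
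\begin{equation}\label{dy}
dy\le\big[Cy-(c+2\tilde K_2)D-2a\|u_n\|_p^p\big]dt+dM,
\end{equation}
where $dM=2(P_n\s(u_n)\,dW,u_n)_{0,1}$, so that $d\langle M\rangle\le4y(Cy+\tilde K_2D)\,dt$. Therefore,
\[
d(y^2)=2y\,dy+d\langle M\rangle\le\big[Cy^2-2c\,yD\big]dt+2y\,dM .
\]
Let $\tau_N=T\wedge\inf\{t:y(t)\ge N\}$. Stopping at $\tau_N$, taking expected values and using Gronwall's lemma, we obtain
\[
\EE\int_0^{\tau_N}(y^2+yD)\,dt\le C\,\EE\, y(0)^2 .
\]
By Doob's inequality, $\EE\sup_{t\le\tau_N}M(t)^2\le4\,\EE\langle M\rangle(\tau_N)\le C\,\EE\, y(0)^2$. We now integrate \eqref{dy} and take the square; this gives
\[
\EE\Big[\Big(\sup_{t\le\tau_N}y(t)+\int_0^{\tau_N}\big(D+\|u_n\|_p^p\big)dt\Big)^2\Big]\le C\,\EE\, y(0)^2 .
\]
The constant does not depend on $n$ or $N$. Letting $N\to\infty$ rules out explosion and proves the estimate, since $\|u_n\|_{1,1}^2\le y+D$.
\end{proof}

\subsection{Well posedness of equation \eqref{NS}}\label{s32}

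\begin{theorem}\label{main}
Assume condition {\bf (C)} with $\tilde K_2<2\nu/3$ and $L_2<2\nu$, and let $\EE\|u_0\|_{0,1}^4<\infty$. Then \eqref{NS} has a pathwise unique weak solution $u\in\cX$, with paths in $C([0,T];H)$. It satisfies
\begin{multline}\label{moments}
\EE\Big[\sup_{t\le T}\|u(t)\|_{0,1}^4+\Big(\int_0^T\|u\|_{1,1}^2dt\Big)^2+\int_0^T\!\!\int_{\RR^3}|u|^{2\alpha+2}dx\,dt\Big]\\
\le C\big(1+\EE\|u_0\|_{0,1}^4\big).
\end{multline}
\end{theorem}

\begin{proof}
Call a triple $(v,f,G)\in\cX\times\cZ\times\cG$ \emph{admissible} if for every $n$,
\begin{equation}\label{adm}
P_nv(t)=P_nu_0+\int_0^tP_nf\,ds+\int_0^tP_nG\,dW\qquad\text{a.e. on }\Omega_T .
\end{equation}
The right hand side is a continuous $\cH_n$-valued It\^o process, which we denote by $v_n$.

\medskip
\noindent{\bf Step 1: An admissible weak limit.}
By Proposition \ref{apriori}, the sequence $(u_n,F(u_n),\s(u_n))$ is bounded in $\cV\times\cZ\times\cG$. Let $(u,f,G)$ be the weak limit of a subsequence. The functional $\Phi$ is convex, and is lower semicontinuous on $\cV$ by Fatou's lemma. Hence it is weakly lower semicontinuous, and
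\begin{equation}\label{Phiu}
\Phi(u)\le C\big(1+\EE\|u_0\|_{0,1}^4\big).
\end{equation}
For fixed $n$, equation \eqref{adm} defines a closed affine subspace of $\cV\times\cZ\times\cG$. This subspace contains $(u_m,F(u_m),\s(u_m))$ for all $m\ge n$, and hence contains $(u,f,G)$. Thus $(u,f,G)$ is admissible.

\medskip
\noindent{\bf Step 2: The comparison inequality.}
Let $(v,f,G)$ be any admissible triple, and set
\[
\rho(t)=\exp\Big(-\Lambda\int_0^t\big(1+\|v\|_{1,1}^2\big)ds\Big)\in(0,1].
\]
We claim that as $n\to\infty$,
\begin{multline}\label{comparison}
\delta\,\EE\int_0^T\rho\,\|u_n-v\|_{1,0}^2\,dt\\
\le2\,\EE\int_0^T\rho\,\Big[\langle F(v)-f,u_n-v\rangle+\big(\s(v)-G,\s(u_n)-G\big)_\cL\Big]dt+o(1).
\end{multline}

Indeed, set $w_n=u_n-v$. The process $u_n-v_n$ starts from $0$ and is equal to $P_nw_n$ a.e. Apply It\^o's formula in $\cH_n$ to $\rho\,|u_n-v_n|_{L^2}^2$. The stochastic integral is a martingale by the Burkholder-Davis-Gundy inequality, because $w_n\in\cX$ and $\s(u_n)-G\in\cG$. Since $P_n$ is a contraction of $H$, we obtain
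\begin{equation}\label{ito}
0\le\EE\int_0^T\Big[\rho'\,|P_nw_n|_{L^2}^2+2\rho\,\langle F(u_n)-f,P_nw_n\rangle+\rho\,|\s(u_n)-G|_\cL^2\Big]dt .
\end{equation}
We have $P_nw_n=w_n+(v-P_nv)$ and $|P_nw_n|_{L^2}^2=|w_n|_{L^2}^2-|v-P_nv|_{L^2}^2$. Replacing $P_nw_n$ by $w_n$ in \eqref{ito} therefore produces an error of at most
\[
\EE\int_0^T|\rho'|\,|v-P_nv|_{L^2}^2\,dt+2\,\|F(u_n)-f\|_\cZ\,\|v-P_nv\|_\cV .
\]
The first term tends to $0$ by dominated convergence, since $\int_0^T|\rho'|\,dt\le1$ and $v\in\cX$. The second one tends to $0$ because $F(u_n)$ is bounded in $\cZ$. Now write
\begin{align*}
F(u_n)-f&=\big[F(u_n)-F(v)\big]+\big[F(v)-f\big],\\
|\s(u_n)-G|_\cL^2&\le|\s(u_n)-\s(v)|_\cL^2+2\big(\s(v)-G,\s(u_n)-G\big)_\cL .
\end{align*}
By \eqref{mono} and the choice of $\rho$,
\[
\rho'\,|w_n|_{L^2}^2+2\rho\,\langle F(u_n)-F(v),w_n\rangle+\rho\,|\s(u_n)-\s(v)|_\cL^2\le-\delta\rho\,\|w_n\|_{1,0}^2 .
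\]
This proves \eqref{comparison}.

\medskip
\noindent{\bf Step 3: Identification of the limits.}
Apply \eqref{comparison} to the triple $(u,f,G)$ of Step 1. Along the subsequence, $u_n-u$ and $\s(u_n)-G$ converge weakly to $0$ in $\cV$ and $\cG$. They are tested against the fixed elements $\rho\,(F(u)-f)\in\cZ$ and $\rho\,(\s(u)-G)\in\cG$. Hence
\[
\EE\int_0^T\rho\,\|u_n-u\|_{1,0}^2\,dt\to0 .
\]
Since $\rho>0$, along a further subsequence we have $\|u_n-u\|_{1,0}\to0$ a.e. on $\Omega_T$, and $(u_n,\nabla_hu_n)\to(u,\nabla_hu)$ a.e. on $\Omega_T\times\RR^3$. Thus $\s(u_n)\to\s(u)$ a.e. by \eqref{lip}, and $F(u_n)\to F(u)$ a.e. by the definition of $F$. Weak and almost everywhere limits coincide (by Mazur's lemma), so that $f=F(u)$ and $G=\s(u)$.

\medskip
\noindent{\bf Step 4: Time continuity.}
Let $v_n$ be the right hand side of \eqref{adm} for the triple $(u,f,G)$. For $m>n$ set $\Pi=P_m-P_n$, so that $v_m-v_n=\Pi u$ a.e. It\^o's formula in $\cH_m$ and the Burkholder-Davis-Gundy inequality give
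\begin{align*}
\EE\sup_{t\le T}|v_m(t)-v_n(t)|_{L^2}^2\le{}&\EE|\Pi u_0|_{L^2}^2+2\|f\|_\cZ\|\Pi u\|_\cV+\|\Pi G\|_\cG^2\\
&+C\Big(\EE\esssup_{t\le T}|u(t)|_{L^2}^2\Big)^{1/2}\|\Pi G\|_\cG ,
\end{align*}
which tends to $0$ as $m,n\to\infty$. Hence $v_n$ converges in $L^2(\Omega;C([0,T];H))$. The limit is equal to $u$ a.e., and we take it as our version of $u$. Then $P_nu=\lim_mP_nv_m=v_n$ for all $t$, almost surely. By Step 3, $u$ is a weak solution. Since $\|\cdot\|_{0,1}$ is lower semicontinuous on $H$, the essential supremum in $\Phi(u)$ is a supremum, and \eqref{Phiu} is \eqref{moments}.

\medskip
\noindent{\bf Step 5: Pathwise uniqueness.}
If $v$ is any weak solution, then $(v,F(v),\s(v))$ is admissible, and the integral in the right hand side of \eqref{comparison} vanishes. Hence the whole sequence $(u_n)$ converges to $v$ in measure on $\Omega_T$. Two solutions are therefore equal a.e. on $\Omega_T$. Being continuous, they are indistinguishable.
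\end{proof}

\subsection{An example without solutions}\label{s33}
We finally show that existence requires a restriction on $L_2$, however small $\tilde K_2$ may be. The noise constructed below forces each frequency shell in proportion to the amplitude of the previous one. The use of a normalized shift is suggested by Kakutani's fixed point free map of the Hilbert ball \cite{Ka}.

\begin{prop}\label{counter}
Suppose that $\dim H_0=\infty$, and let $L>2\nu$ and $\kappa>0$. There exists $\s$ satisfying condition {\bf (C)} with $L_2=L$ and $K_2=\tilde K_2=\kappa$, for which \eqref{NS} has no weak solution in $\cX$, whatever the initial condition.
\end{prop}

\begin{proof}
{\bf Step 1: Construction of $\s$.}
Choose an integer $J\ge3$ large enough, $\gamma\in(0,\frac12)$ small enough, and $m>0$, in such a way that
\begin{equation}\label{param}
Jm^2\big(1+\sqrt{2\gamma}\big)^2=L,\qquad (J-2)m^2>2\nu .
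\end{equation}
For $k\ge1$ and $r_k\in(0,1]$, let $\Gamma_k=[2^k,2^k+r_k]\times[0,r_k]^2$. Choose orthonormal fields $e_{k,1},\dots,e_{k,J}\in H$ whose Fourier transforms are supported in $\Gamma_k\cup(-\Gamma_k)$. Any such field $e$ satisfies
\[
|(\Delta_h+4^k)e|_{L^2}\le C2^kr_k,\qquad \|e\|_\infty+\|\nabla e\|_\infty\le C2^kr_k^{3/2},\qquad \|e\|_p\le\|e\|_\infty^{1-2/p}.
\]
We may thus fix $r_k$ so small that
\begin{equation}\label{small}
|(\Delta_h+4^k)e_{k,i}|_{L^2}+\|\nabla e_{k,i}\|_\infty+\|e_{k,i}\|_p\le1/k,\qquad i\le J.
\end{equation}
For $u\in\tilde H^{1,1}$ set
\[
Y_k=2^k\big((u,e_{k,i})\big)_{i\le J}\in\RR^J,\qquad R_k=\big(4^{-k}+|Y_k|^2\big)^{1/2},\qquad S_k=\sum_{j\ge k}R_j^2 .
\]
The supports are disjoint, so Bessel's inequality gives $\sum_k|Y_k|^2\le|\nabla_hu|_{L^2}^2$. Hence $S_1\le1+|\nabla_hu|_{L^2}^2$, and $u\mapsto(R_k)\in\ell^2$ is $1$-Lipschitz for the seminorm $|\nabla_hu|_{L^2}$. Set $s_1=0$ and
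\[
s_{k+1}=mR_k(1+S_k)^{-\gamma}.
\]
Given an orthonormal basis $(g_i)$ of $H_0$, let $\s(u)g_i=\sum_ks_ke_{k,i}$ for $i\le J$, and $\s(u)g_i=0$ for $i>J$.

\medskip
\noindent{\bf Step 2: Verification of condition (C).}
Since $R_k^2=S_k-S_{k+1}$, we have
\begin{equation}\label{sum}
\sum_kR_k^2(1+S_k)^{-\theta}\le\int_0^{S_1}(1+x)^{-\theta}dx,\qquad\theta>0.
\end{equation}
All vertical frequencies lie in $[-1,1]$. Therefore,
\[
|\s(u)|_{\widetilde\cL}^2\le2|\s(u)|_\cL^2=2J\sum_ks_k^2\le C\big(2+|\nabla_hu|_{L^2}^2\big)^{1-2\gamma},
\]
and \eqref{growth}, \eqref{growth2} hold with $K_2=\tilde K_2=\kappa$. The derivative of $R\mapsto R_k(1+S_k)^{-\gamma}$ in a direction $\zeta\in\ell^2$ is bounded in absolute value by
\[
|\zeta_k|+2\gamma R_k(1+S_k)^{-\gamma-1/2}\|\zeta\|_{\ell^2}.
\]
By \eqref{sum} with $\theta=1+2\gamma$, the $\ell^2$ norm of this sequence is at most $(1+\sqrt{2\gamma})\|\zeta\|_{\ell^2}$. Hence \eqref{lip} holds with $L_1=0$ and $L_2=L$. The same bound, multiplied by $2$, holds in $\widetilde\cL$ and gives continuity.

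\medskip
\noindent{\bf Step 3: Non existence.}
Suppose that $u\in\cX$ is a weak solution, and let $\MM=T^{-1}\EE\int_0^T\cdot\;dt$ denote the mean on $\Omega_T$. Testing the equation against the fields $e_{k,i}$, we obtain
\[
dY_k=\big(-\nu4^kY_k+2^kh_k\big)dt+2^ks_k\,d\beta .
\]
Here $\beta$ is a standard Brownian motion in $\RR^J$, and $h_{k,i}=\langle F(u),e_{k,i}\rangle+\nu4^k(u,e_{k,i})$. By \eqref{small},
\[
|h_k|\le\frac Ck\big(|u|_{L^2}+|u|_{L^2}^2+\|u\|_p^{p-1}\big),
\]
so that $\MM|h_k|\to0$. It\^o's formula and the inequalities $|Y_k|\le R_k$ and $2|Y_k|\le2^kR_k^2$ yield
\[
d\log R_k^2\ge4^k\big[(J-2)s_k^2R_k^{-2}-2\nu-|h_k|\big]dt+dN_k,
\]
where $N_k$ is a square integrable martingale. Furthermore,
\[
\EE\log\frac{R_k^2(T)}{R_k^2(0)}\le\EE\log\big(1+16^k|u(T)|_{L^2}^2\big)=o(4^k).
\]
We deduce that
\begin{equation}\label{ratio}
\limsup_{k\to\infty}\MM\big(s_k^2R_k^{-2}\big)\le\frac{2\nu}{J-2}.
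\end{equation}

Set $\ell_k=\MM\log R_k^2$. Since $4^{-k}\le R_k^2\le S_1$, these numbers are finite and are bounded above by $\log\MM S_1<\infty$. The definition of $s_{k+1}$ and Jensen's inequality imply
\[
\log m^2+\ell_k-\ell_{k+1}-2\gamma\,\MM\log(1+S_k)\le\log\MM\big(s_{k+1}^2R_{k+1}^{-2}\big).
\]
By dominated convergence, $\MM\log(1+S_k)\to0$. Thus \eqref{ratio} and \eqref{param} give
\[
\liminf_{k\to\infty}\,(\ell_{k+1}-\ell_k)\ge\log\frac{(J-2)m^2}{2\nu}>0 .
\]
Hence $\ell_k\to+\infty$, which is a contradiction.
\end{proof}

\end{document}
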